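\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{center}
{\huge\bf Closing the greatest gaps of a Weierstra\ss\ semigroup}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Knebl, Kunz and Waldi proved that closing any number of the greatest gaps of $\langle p,q\rangle$ produces a Weierstra\ss\ semigroup. We extend their theorem from coverings of the line to coverings of arbitrary curves. In particular it holds for the semigroup of every plane branch. They also asked whether every Weierstra\ss\ semigroup remains one when its greatest gap is closed. We give an explicit counterexample.
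\end{abstract}

\section*{Introduction}

For a numerical semigroup $H\subset\N=\{0,1,\dots\}$ let $g(H)$ be its number of gaps and $F(H)$ its greatest gap, with $F(\N)=-1$. The semigroups obtained from $H$ by closing some number of its greatest gaps are the {\it truncations}
$$H[n]:=H\cup\{n,n+1,\dots\}\qquad(n\ge1).$$
$H$ is a {\it Weierstra\ss\ semigroup} if it is the set $H(P)$ of pole orders of the functions on a smooth projective curve which are regular outside a point $P$. This property is the same over all algebraically closed fields of characteristic $0$ ([KKW2], Section 2), and we work over $\C$.

By Theorem 3.2 of [KKW2] all truncations of $\langle p,q\rangle$, with $p,q$ relatively prime, are Weierstra\ss\ semigroups. The case $q=p+1$ is due to Coppens and Kato [CK]. The paper [KKW2] ends with the question whether $H\cup\{F(H)\}$ is a Weierstra\ss\ semigroup whenever $H$ is. Komeda [Ko] has confirmed this in some cases.

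In Section 1 we transfer the curves of type $p,q$ of [KKW1], and the simplification of nodal curves of [KKW2], from the affine line to an arbitrary base curve. In Section 2 this leads to the following result (Theorem 2.2). Let $S$ be a numerical semigroup, and let $p\ge2$ and $q\ge 2p\,g(S)+2$ be relatively prime. Then
$$(pS+q\N)[n]\ \text{ is a Weierstra\ss\ semigroup whenever }\ S[\lceil n/p\rceil]\ \text{ is one.}$$
The theorem of [KKW2] is the case $S=\N$. Iteration shows that all truncations of the semigroup of a plane branch, with any number of characteristic exponents, are Weierstra\ss\ semigroups (Corollary 2.3). The effective weight of these semigroups can be an arbitrarily large multiple of the genus $g$, whereas Pflueger's general existence theorem [Pf] covers effective weight at most $g-1$. Double coverings of arbitrary pointed curves were used earlier by Komeda and Ohbuchi [KO] to construct Weierstra\ss\ semigroups.

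In Section 3 we show that the answer to the question of [KKW2] is no. There is an explicit Weierstra\ss\ semigroup $H$ for which $H\cup\{F(H)\}$ is not a Weierstra\ss\ semigroup, and the failure can persist through arbitrarily many consecutive closings (Theorem 3.4). Even a symmetric Weierstra\ss\ semigroup can have a truncation which is not a Weierstra\ss\ semigroup (Remark 3.6). The idea of letting a semigroup force a covering goes back to St\"ohr and Torres ([T1], [T2]), who treat coverings with many branch points. Here we force a covering through the relations of a subsemigroup, and the covering in the counterexample has only two branch points.

\section{Curves of type $p,q$ over a base curve}

Let $\mathcal Y$ be a smooth projective curve of genus $\gamma$, let $Q\in\mathcal Y$, $Y:=\mathcal Y\setminus\{Q\}$ and $S:=H(Q)$. For $b\in\C[Y]$ let $\deg b$ be the pole order of $b$ at $Q$. Let $p,q\ge2$ be relatively prime with $q\in S$, and set $H:=pS+q\N$.

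Every integer has a unique representation $h=iq+pk$ with $0\le i<p$ and $k\in\Z$, and $h\in H$ if and only if $k\in S$. The class of $iq$ modulo $p$ therefore contains $\gamma+\lfloor iq/p\rfloor$ gaps, and
$$g(H)=p\gamma+\tfrac12(p-1)(q-1).\leqno(1)$$

Give the term $bZ^j\in\C[Y][Z]$ the weight $p\deg b+jq$. Let $W$ be the finite-dimensional vector space spanned by the terms of weight less than $pq$. A {\it curve of type $p,q$ over $Y$} is a curve $C:f=0$ in $Y\times\A^1$ with
$$f=Z^p+b+w\qquad(b\in\C[Y],\ \deg b=q,\ w\in W).$$
It is called {\it nodal} if all its singularities are nodes. We write $z$ for the image of $Z$ in $\C[C]$.

A regular $2$-form $\eta=\sum Z^j\,dZ\wedge\omega_j$ on $Y\times\A^1$ has the residue
$$\eta|_C:=\sum z^j\omega_j/f_Z$$
along $C$. As for plane curves, $\eta|_C$ is holomorphic at the smooth points of $C$. If $\eta$ vanishes at a node, then $\eta|_C$ is also holomorphic on the two branches through that node.

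\begin{Lemma}
Let $C$ be a curve of type $p,q$ over $Y$.
\begin{enumerate}
\item[a)] $C$ is integral and has only one place $P$ at infinity. The pole orders at $P$ of the non-zero elements of $\C[C]$ form the semigroup $H$.
\item[b)] If $C$ is nodal with $l$ nodes, then its smooth projective model $\mathcal R$ has genus $g(H)-l$.
\item[c)] For each gap $h$ of $H$ there is a regular $2$-form $\eta_h$ on $Y\times\A^1$, independent of $C$, with $\ord_P(\eta_h|_C)=h-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
a) The Newton polygon of $f$ at $Q$ is a single segment of width $p$ and height $q$. As $p,q$ are relatively prime, $f$ is irreducible over the completion of $\C(Y)$ at $Q$ and defines a totally ramified extension of it. The pole order of $bz^j$ at $P$ is the weight of $bZ^j$. The assertion follows from $\C[C]=\bigoplus_{j<p}\C[Y]z^j$.

b) The number of elements of $H(P)\setminus H$ is the codimension of $\C[C]$ in its normalization, which is $l$.

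c) Write $h=iq+pk$ with $0\le i<p$. Then $k$ is negative or a gap of $S$. By Riemann--Roch there is a differential $\omega$, regular on $Y$, with $\ord_Q\omega=k-1$. Set $\eta_h:=Z^{p-1-i}\,dZ\wedge\omega$. Since $\ord_P\omega=pk-1$ and $\ord_Pf_Z=-(p-1)q$, the residue has order
$$-(p-1-i)q+(pk-1)+(p-1)q=h-1.\qedhere$$
\end{proof}

We call $H(P)$ the Weierstra\ss\ semigroup of $C$. Its gaps are the numbers $\ord_P\omega+1$ for the non-zero holomorphic differentials $\omega$ on $\mathcal R$. The next proof follows the method of [KKW2], Section 3.

\begin{Proposition}
Assume that $p+q>2p\gamma$. Let $C$ be a nodal curve of type $p,q$ over $Y$, and let $n\ge1$ be greater than all gaps of its Weierstra\ss\ semigroup. Then $H[n]$ is the Weierstra\ss\ semigroup of a nodal curve of type $p,q$ over $Y$.
\end{Proposition}

\begin{proof}
Let $N_1,\dots,N_l$ be the nodes of $C:f=0$.

a) {\it The evaluation map $W\to\C^l$ at the nodes is surjective.} By (1) the assumption says that $pq\ge2g(H)$. Let $D$ be the sum of the $2l$ points of $\mathcal R$ over the nodes. By 1.1b) the divisor $(pq-1)P-D$ has degree at least $2g(\mathcal R)-1$, so it is non-special. Hence the values of a function in $L((pq-1)P)$ at the points of $D$ can be prescribed. If the two values over each node agree, the function lies in $\C[C]$. Its pole order is less than $pq$, so it comes from $W$.

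b) {\it Choice of the nodes to be kept.} Let $\lambda$ be the number of gaps $h\ge n$ of $H$, and let $V$ be the $\lambda$-dimensional space spanned by the corresponding $\eta_h$. If a non-zero $\eta\in V$ vanished at all nodes, then $\eta|_C$ would be a non-zero holomorphic differential of order at least $n-1$ at $P$. This is excluded by the choice of $n$. After renumbering the nodes we may therefore assume that evaluation at $N_1,\dots,N_\lambda$ is an isomorphism $V\to\C^\lambda$.

c) {\it Removal of the other nodes.} For small $w\in W$ the function $f+w$ has exactly one critical point $N_i(w)$ near $N_i$. It is non-degenerate and depends holomorphically on $w$. The critical value $c_i(w):=(f+w)(N_i(w))$ vanishes at $w=0$, and its differential there is $w\mapsto w(N_i)$. By a) the map $(c_1,\dots,c_l)$ is a submersion at $0$. So there are arbitrarily small $w$ with
$$c_i(w)=0\quad(i\le\lambda),\qquad c_i(w)\ne0\quad(i>\lambda).$$

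The singularities of $C':f+w=0$ lie over the zeros of the discriminant of $f+w$ with respect to $Z$. Up to sign this discriminant is the norm of $(f+w)_Z$, so it has degree exactly $(p-1)q$ for every $w$. Thus its zeros stay away from $Q$ as $w\to0$. Since $f+w$ is monic, the singularities of $C'$ stay in a fixed compact subset of $Y\times\A^1$, and they can accumulate only at singularities of $C$. For small $w$ as above, $C'$ is therefore nodal with the nodes $N_1(w),\dots,N_\lambda(w)$. Evaluation at these nodes is still an isomorphism $V\to\C^\lambda$.

d) Let $h<n$ be a gap of $H$. There is $\eta\in V$ such that $\eta_h-\eta$ vanishes at all nodes of $C'$. Its residue is holomorphic and has order $h-1$ at infinity. Hence $h$ is a gap of the Weierstra\ss\ semigroup of $C'$. We have found $g(H)-\lambda$ gaps, and by 1.1b) there are no others.
\end{proof}

\section{A class of semigroups whose truncations are Weierstra\ss\ semigroups}

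We keep the notation of Section 1. The following proposition supplies a substitute for the Lissajous curves used in [KKW2].

\begin{Proposition}
If $q\ge2p\gamma+2$, then there is a nodal curve of type $p,q$ over $Y$ whose Weierstra\ss\ semigroup has no gap greater than $pF(S)$.
\end{Proposition}

Before proving it we draw the consequences.

\begin{Theorem}
Let $S$ be a numerical semigroup, let $p\ge2$ and $q\ge2p\,g(S)+2$ be relatively prime, and let $n\ge1$. If $S[\lceil n/p\rceil]$ is a Weierstra\ss\ semigroup, then so is $(pS+q\N)[n]$. In particular, if all truncations of $S$ are Weierstra\ss\ semigroups, the same holds for $pS+q\N$.
\end{Theorem}

\begin{proof}
Since $F(S)<2g(S)$ we have $q>pF(S)$ and $q\in S$. Set $S':=S[\lceil n/p\rceil]$. Then $n>pF(S')$ and $g(S')\le g(S)$. Moreover
$$(pS+q\N)[n]=(pS'+q\N)[n].$$
Indeed, for $n>pF(S)$ we have $S'=S$. For $n\le pF(S)<q$ both sides are equal to $pS\cup\{n,n+1,\dots\}$. Now apply 2.1 and 1.2 to a pointed curve with the semigroup $S'$.
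\end{proof}

Let $\beta_0<\dots<\beta_k$ be the minimal generators of the value semigroup of a singular plane branch, and let $e_i:=\gcd(\beta_0,\dots,\beta_i)$. By [Z], Chapter II,
$$e_0>e_1>\dots>e_k=1,\qquad \beta_{i+1}>\frac{e_{i-1}}{e_i}\,\beta_i\quad(1\le i<k).\leqno(2)$$

\begin{Corollary}
If $\beta_0<\dots<\beta_k$ satisfy (2), then all truncations of $\langle\beta_0,\dots,\beta_k\rangle$ are Weierstra\ss\ semigroups. This applies to the semigroup of every plane branch.
\end{Corollary}

\begin{proof}
The numbers $p_i:=e_{i-1}/e_i$ and $q_i:=\beta_i/e_i$ are relatively prime. With $S_0:=\N$ and $S_i:=p_iS_{i-1}+q_i\N$ the given semigroup is $S_k$. By 2.2 it suffices to show that $q_i\ge2p_i\,g(S_{i-1})+2$ for all $i$. This is clear for $i=1$. If it holds for $i$, then the count (1) gives
$$2g(S_i)\le q_i-2+(p_i-1)(q_i-1)<p_iq_i.$$
By (2) it follows that $q_{i+1}>p_{i+1}p_iq_i\ge2p_{i+1}\,g(S_i)+2$.
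\end{proof}

\begin{Corollary}
A numerical semigroup $H$ is a Weierstra\ss\ semigroup if at most two of its minimal generators are smaller than $F(H)$, or if there are three such generators $a<b<c$ and $c>\lcm(a,b)$.
\end{Corollary}

\begin{proof}
If there is no such generator, then $H$ is the semigroup of a general point on a curve. Otherwise list these generators in increasing order. If their greatest common divisor is not $1$, append a large number prime to it. The resulting sequence satisfies (2). Here $c$ is not divisible by $\gcd(a,b)$, because all multiples of $\gcd(a,b)$ beyond $\lcm(a,b)$ lie in $a\N+b\N$. Finally $H$ is a truncation of the semigroup generated by the sequence.
\end{proof}

The proof of 2.1 rests on a covering with only two branch points.

\begin{Lemma}
There is a covering $\pi:\mathcal R\to\mathcal Y$ of degree $p$, with $\mathcal R$ connected of genus $p\gamma$, which is totally ramified over $Q$ and over one further point, and unramified elsewhere. It can be chosen such that $H(P)$ has no gap greater than $pF(S)$, where $P$ is the point over $Q$.
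\end{Lemma}

\begin{proof}[Proof of Proposition 2.1]
Take $\pi$ as in 2.5 and set $L:=L(qP)$. Since $q\ge2g(\mathcal R)+2$, every effective divisor of degree at most $3$ imposes independent conditions on $L$. Hence a general $z\in L$ has the following properties.
\begin{enumerate}
\item[(i)] It has pole order $q$ at $P$, and $dz\ne0$ at the second ramification point.
\item[(ii)] It does not take the same value at three distinct points of a fibre of $\pi$. For such triples move in a family of dimension at most one, and each triple imposes two conditions on $z$.
\item[(iii)] On the smooth curve of pairs $(a,a')$ with $a\ne a'$ and $\pi(a)=\pi(a')$, the function $z(a)-z(a')$ has only simple zeros. This is Bertini's theorem, as these functions have no common zero.
\end{enumerate}
Thus $(\pi,z):\mathcal R\setminus\{P\}\to Y\times\A^1$ is an immersion which is birational onto a nodal curve $C$. The equation of $C$ is the characteristic polynomial $Z^p+b_1Z^{p-1}+\dots+b_p$ of $z$ over $\C[Y]$. We have $\deg b_p=q$ and $\deg b_j\le jq/p$. The last inequality is strict for $0<j<p$, since $jq/p$ is not an integer. So $C$ is of type $p,q$ over $Y$, and its Weierstra\ss\ semigroup is $H(P)$.
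\end{proof}

\begin{proof}[Proof of Lemma 2.5]
Let $u$ be a coordinate centred at $Q$ which identifies a neighbourhood of $Q$ with the disc $|u|<1$. For $0<\epsilon<1/4$ the function $u=\epsilon/(t^p-1)$ maps
$$U:=\{t\in\mathbb P^1:\ |t^p-1|>\epsilon\}$$
properly onto the disc, with degree $p$. It is totally ramified at $t=\infty$ and $t=0$ and unramified elsewhere. Over the annulus $\epsilon<|u|<1$ it splits into the $p$ sheets $t=\zeta(1+\epsilon/u)^{1/p}$, $\zeta^p=1$. Glue a copy of $\mathcal Y\setminus\{|u|\le\epsilon\}$ to each sheet. We obtain a connected cyclic covering $\mathcal R\to\mathcal Y$, of genus $p\gamma$ by the Riemann--Hurwitz formula, and $P$ is the point $t=\infty$.

If $\gamma=0$ there are no gaps. Let $\gamma>0$ and $F:=F(S)$, and suppose that $H(P)$ has a gap greater than $pF$ for a sequence of values $\epsilon\to0$. Then the holomorphic differentials on $\mathcal R$ of order at least $pF$ at $P$ form a non-zero space. It contains an eigenvector $\omega$ of the covering group. An invariant $\omega$ would come from a holomorphic differential on $\mathcal Y$ of order at least $F$ at $Q$, and there is none. Hence on $U$
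$$\omega=t^{-j}\theta(u)\,du\qquad(0<j<p)$$
with $\theta$ meromorphic in the disc and holomorphic outside $\{0,-\epsilon\}$. The orders of $\omega$ at $t=0$ and at $t=\infty$ are
$$-j+p\ord_{-\epsilon}\theta+p-1\ge0,\qquad j+p\ord_0\theta+p-1\ge pF.$$
So $\theta$ is holomorphic in the disc, and $\theta=\sum_{k\ge F}c_ku^{k-1}$.

Let $\omega_\epsilon$ be the restriction of $\omega$ to the copy of $\mathcal Y\setminus\{|u|\le\epsilon\}$ with $\zeta=1$. Fix a metric on $\mathcal Y$, and scale $\omega$ so that the maximum of the norm of $\omega_\epsilon$ on $K:=\mathcal Y\setminus\{|u|<1/2\}$ is $1$. Then $|\theta|\le M$ for $|u|\le1/2$ and $|c_k|\le2^kM$, with $M$ independent of $\epsilon$. By Stokes' theorem on $K$, the integral of
$$\omega_\epsilon=(1+\epsilon/u)^{-j/p}\,\theta(u)\,du$$
over $|u|=1/2$ vanishes. This means that
$$\sum_{k\ge F}\binom{-j/p}{k}c_k\,\epsilon^k=0.$$
The binomial coefficients are non-zero and decrease in absolute value. Hence
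$$|c_F|\le\sum_{k>F}2^kM\epsilon^{k-F}\longrightarrow0\qquad(\epsilon\to0).$$
By Montel's theorem a subsequence of the $\omega_\epsilon$ converges locally uniformly on $Y$. The limit is not zero, by the normalization on $K$. Near $Q$ it equals $(\lim\theta)\,du$, so it is holomorphic of order at least $F$ at $Q$. This contradicts the definition of $F$. Thus every sufficiently small $\epsilon$ gives a covering as required.
\end{proof}

\section{Can the greatest gap always be closed?}

We say that a numerical semigroup $S$ has {\it relations of degree at most $\rho$} if it has positive generators $s_1,\dots,s_k$ such that the kernel $I$ of
$$\C[X_1,\dots,X_k]\to\C[X],\qquad X_i\mapsto X^{s_i},$$
is generated by homogeneous elements of degree at most $\rho$, where $\deg X_i=s_i$. For a numerical semigroup $H$ set $H/p:=\{s\in\N: ps\in H\}$.

The next lemma combines the lifting criterion for subalgebra bases [RS] with the trace argument of [T2], Lemma 3.4.

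\begin{Lemma}
Let $S$ have relations of degree at most $\rho$. Let $H$ be a Weierstra\ss\ semigroup containing $pS$ whose elements smaller than $p\rho$ all belong to $pS$. Then $H/p$ is a Weierstra\ss\ semigroup. If $p=2$, then moreover
$$g(H)\ge2\,g(H/2).$$
\end{Lemma}

\begin{proof}
Let $H=H(P)$ on a curve $\mathcal R$. Choose functions $x_i$, regular outside $P$, with pole order $ps_i$ and with leading coefficient $1$ in a fixed local parameter at $P$.

Let $G\in I$ be homogeneous of degree $\delta\le\rho$. The leading terms in $G(x)$ cancel, so $G(x)\in L((p\delta-1)P)$. By assumption this space is spanned by the monomials in the $x_i$ of degree less than $\delta$. Hence $G$ is the form of highest degree of a polynomial vanishing at $x=(x_1,\dots,x_k)$. Since these $G$ generate $I$, the same holds for every non-zero homogeneous element of $I$.

Now represent a non-zero element of $\C[x_1,\dots,x_k]$ by a polynomial of the least possible degree $\delta$. Its form of highest degree cannot lie in $I$, so the element has pole order exactly $p\delta$. Thus $\ord_P$ has the value group $p\Z$ on the field $\C(x_1,\dots,x_k)$.

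Let $\pi:\mathcal R\to\mathcal Y$ be the covering defined by this subfield, and $Q:=\pi(P)$. As $P$ is the only pole of $x_1$, it is the only point over $Q$. So $\pi$ has degree $p$ and is totally ramified at $P$. Clearly $H(Q)\subset H/p$. Conversely the trace of a function with polar divisor $psP$ has polar divisor $sQ$. Hence $H(Q)=H/p$.

For $p=2$ the Riemann--Hurwitz formula gives $2g(\mathcal R)-2\ge2(2g(\mathcal Y)-2)+1$, and therefore $g(\mathcal R)\ge2g(\mathcal Y)$.
\end{proof}

In the situation of 2.2 we have $(pS+q\N)[n]/p=S[\lceil n/p\rceil]$. So the lemma provides a converse.

\begin{Corollary}
Let $S,p,q,n$ be as in 2.2, let $S$ have relations of degree at most $\rho$, and let $n,q\ge p\rho$. Then $(pS+q\N)[n]$ is a Weierstra\ss\ semigroup if and only if $S[\lceil n/p\rceil]$ is one.
\end{Corollary}

We now define a Weierstra\ss\ semigroup for which the inequality of 3.1 is an equality and whose greatest gap is odd. Let $e\ge1$ be prime to $5$, and set
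$$m:=5^9,\qquad(d_0,\dots,d_8):=(e,4,6,4,6,4,6,4,6),$$
$$r_j:=5^{9-j}d_0\cdots d_{j-1}\quad(j=1,\dots,9),\qquad r:=r_1+\dots+r_9.$$
The numbers $r_j/e$ are
$$390625,\ 312500,\ 375000,\ 300000,\ 360000,\ 288000,\ 345600,\ 276480,\ 331776,$$
and $r=2979981\,e$. In particular
$$r_j\le r_1,\qquad m\le5r_1,\qquad 4r>30r_1.\leqno(3)$$
The exact power of $5$ dividing $r_j$ is $5^{9-j}$. Therefore, if each $b_j$ runs through a complete system of residues modulo $5$, then $\sum r_jb_j$ runs through a complete system of residues modulo $m$.

With $T:=\langle4,5,6,7\rangle$ let
$$S:=m\N+r_1T+\dots+r_9T.$$
Let $\mathcal B:=\{0,1,2,4,8\}^9$. For $b\in\mathcal B$ set $\sigma(b):=-1$ if $b$ has an entry different from $2$ and the first such entry is $4$ or $8$. Otherwise set $\sigma(b):=1$. The value $-1$ occurs $(m-1)/2$ times. The numbers
$$w(b):=4r+2\sum_{j=1}^9r_jb_j+\sigma(b)\,m\qquad(b\in\mathcal B)$$
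represent each odd residue class modulo $2m$ exactly once. Define
$$H_e:=2S\ \cup\ \bigcup_{b\in\mathcal B}\bigl(w(b)+2m\N\bigr).$$

\begin{Proposition}
\mbox{}
\begin{enumerate}
\item[a)] $S$ is a numerical semigroup with $g(S)=5r-(m-1)/2$ and $F(S)=8r-m$. It has relations of degree at most $14r_1$.
\item[b)] $H_e$ is a Weierstra\ss\ semigroup of genus $2g(S)$.
\end{enumerate}
\end{Proposition}

\begin{Theorem}
$H_e$ is a Weierstra\ss\ semigroup, but $H_e\cup\{F(H_e)\}$ is not. More generally, for $1\le l\le2e$ the semigroup obtained from $H_e$ by closing its $l$ greatest gaps is not a Weierstra\ss\ semigroup.
\end{Theorem}

\begin{proof}
If $\sigma(b)=-1$, then $b_1\ge2$. By (3) we thus have $w(b)\ge4r-r_1>28r_1$ for all $b$. So all elements of $H_e$ below $28r_1$ lie in $2S$.

The greatest even gap of $H_e$ is $2F(S)=16r-2m$, which exceeds $28r_1$. Since $w(8,\dots,8)=20r-m$, the numbers
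$$20r-3m-2mi\qquad\Bigl(0\le i<\frac{4r-m}{2m}\Bigr)$$
are odd gaps greater than $16r-2m$. There are at least $2e$ of them, because $4r>30r_1=6em$.

Let $H'$ arise from $H_e$ by closing its $l$ greatest gaps, $1\le l\le2e$. These gaps are odd and greater than $28r_1$. Hence $H'/2=S$, and all elements of $H'$ below $28r_1$ lie in $2S$. If $H'$ were a Weierstra\ss\ semigroup, then 3.1 with $\rho=14r_1$ would give $g(H')\ge2g(S)$. But $g(H')=2g(S)-l$.
\end{proof}

The semigroup $H_1$ has genus $27\,846\,686$. No attempt has been made to minimize this number.

The curve needed for 3.3 is built from nine copies of a curve of genus $3$. Let $\Gamma$ be the normalization of the affine curve
$$y^4=(1+x)^4-(1+2x)\bigl(1+x+\tfrac12x^2\bigr)^2=-\tfrac14x^3(2x^2+5x+4).\leqno(4)$$
Its projective model is a covering of degree $4$ of the $x$-line, totally ramified over $0$, $\infty$ and the two roots of $2x^2+5x+4$, and unramified elsewhere. So it has genus $3$, and $\Gamma$ has one place at infinity. At the point $O$ over $x=0$ we have $\ord_Ox=4$ and $\ord_Oy=3$. The functions $x,\ y,\ y^2/x,\ y^3/x^2$ are regular on $\Gamma$ and have the pole orders $4,5,6,7$. Hence the Weierstra\ss\ semigroup at infinity is $T$. We need three kinds of functions on $\Gamma$.

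\begin{enumerate}
\item[(i)] The function $\psi:=y-1-x$ has pole order $5$. By (4) it has a simple zero $N_0$ with $x=-1/2$ and two double zeros $N_1,N_2$ with $x=-1\pm\sqrt{-1}$. The ring $\C[\Gamma]$ has a basis over $\C[\psi]$ with the pole orders $0,4,6,7,8$, these being the least elements of $T$ in their classes modulo $5$.

\item[(ii)] The function $f_4:=2x+1$ has pole order $4$ and four simple zeros, among them $N_0$. The function $f_6:=y^2/x+\frac12+\mu f_4$ has pole order $6$ and vanishes at $N_0$. We fix a general $\mu\in\C$, so that $f_6$ too has only simple zeros.

\item[(iii)] The function $v:=y/x$ has simple poles at $O$ and at infinity, and no other poles. At $N_0,N_1,N_2$ it agrees with $1+1/x$, so it takes three distinct values there. Set
$$h_0:=1,\qquad h_1:=v,\qquad h_2:=(v-v(N_1))(v-v(N_2)).$$
Subtract from $x$ and from $x^2$ polynomials in $v$ of degree at most $2$ so as to obtain functions $h_4$ and $h_8$ vanishing at $N_0,N_1,N_2$. For each $i\in\{0,1,2,4,8\}$ the function $h_i$ has pole order $i$ at infinity, and $xh_i^2\in\C[\Gamma]$.
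\end{enumerate}

On $\A^1\times\Gamma^9$, with points $(t,a_1,\dots,a_9)$, put
$$\varphi_0:=(1+t)^e-1,\qquad\varphi_j:=f_{d_j}(a_j)\quad(j=1,\dots,8).$$

\begin{Lemma}
There are $\lambda_0,\dots,\lambda_8\in\C\setminus\{0\}$ such that the equations
$$\psi(a_{j+1})=\lambda_j\varphi_j\qquad(j=0,\dots,8)\leqno(5)$$
define a smooth irreducible curve $Y\subset\A^1\times\Gamma^9$ with only one place $Q$ at infinity. The function $t$ has pole order $m$ at $Q$. A function of pole order $s$ on the $j$-th factor $\Gamma$ has pole order $r_js$ at $Q$.
\end{Lemma}

\begin{proof}
Let $Y_j\subset\A^1\times\Gamma^j$ be defined by the first $j$ equations. We arrange inductively that $Y_j$ is smooth and irreducible with one place at infinity, and that for $j\le8$ the function $\varphi_j$ has only simple zeros on $Y_j$ and pole order $d_0\cdots d_j$. This holds for $Y_0=\A^1$.

Assume it for some $j\le8$. Then $0$ is not a critical value of $\varphi_j$. So we can choose $\lambda_j\ne0$ such that no critical value of $\lambda_j\varphi_j$ is a critical value of $\psi$, or a value of $\psi$ at a zero of $f_4f_6$. The curve $Y_{j+1}$ is the fibre product of $\lambda_j\varphi_j:Y_j\to\A^1$ and $\psi:\Gamma\to\A^1$. It is smooth, and its projection to $\Gamma$ is unramified over the zeros of $f_4f_6$.

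The degrees $d_0\cdots d_j$ and $5$ of the two maps are relatively prime, and both maps are totally ramified at infinity. Hence $Y_{j+1}$ has only one place at infinity, with ramification index $5$ over $Y_j$ and $d_0\cdots d_j$ over $\Gamma$. In particular $Y_{j+1}$ is irreducible. The assertions on $\varphi_{j+1}$ follow, and so do the pole orders on $Y=Y_9$.
\end{proof}

\begin{proof}[Proof of Proposition 3.3]
a) By (i) and the construction of $Y$, the ring $\C[Y]$ has a basis over $\C[t]$ with the pole orders
$$\sum_{j=1}^9r_j\alpha_j\qquad(\alpha_j\in\{0,4,6,7,8\}).\leqno(6)$$
These numbers are pairwise incongruent modulo $m$. They are therefore the least elements of $H(Q)$ in their classes, and $H(Q)\subset S$. By 3.5 we have $S\subset H(Q)$, hence equality. The mean of the numbers (6) is $5r$ and their maximum is $8r$. This gives the values of $g(S)$ and $F(S)$.

The semigroup $T$ has relations of degree at most $14$: they rewrite each product of two of the variables $X_5,X_6,X_7$ as a power of $X_4$ times at most one other variable. For $S$ take a variable $X_0$ of degree $m$ and variables $X_{j,s}$ of degree $r_js$, where $1\le j\le9$ and $4\le s\le7$. Consider the relations of the nine copies of $T$ together with
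$$X_{1,5}-X_0^e,\qquad X_{j+1,5}-X_{j,d_j}\quad(j=1,\dots,8).$$
All have degree at most $14r_1$. Using them successively for $j=9,8,\dots,1$ we reduce any monomial to a power of $X_0$ times one of $m$ fixed monomials with the degrees (6). The reduced monomials have distinct degrees, so the listed relations generate all relations.

b) The function $t\,x(a_1)\cdots x(a_9)$ has the odd pole order $m+4r$ at $Q$. Adjoin a square root $\tau$ of it to $\C(Y)$. We obtain a connected double covering $\mathcal R$ of the projective model of $Y$, ramified at the point $P$ over $Q$. We have $2S\subset H(P)$, and $g(\mathcal R)\ge2g(S)$ by the Riemann--Hurwitz formula.

For $b\in\mathcal B$ set
$$\tau_b:=\tau\prod_{j=1}^9h_{b_j}(a_j),\qquad\text{so that}\qquad\tau_b^2=t\prod_{j=1}^9(xh_{b_j}^2)(a_j).$$
By (iii) the function $\tau_b$ is regular outside $P$. Its pole order is $4r+2\sum r_jb_j+m$. Thus $w(b)\in H(P)$ if $\sigma(b)=1$.

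Let $\sigma(b)=-1$, say $b_1=\dots=b_{i-1}=2$ and $b_i\in\{4,8\}$. We claim that $\tau_b/t$ is regular outside $P$. For this we show that $t$ divides $\prod_j(xh_{b_j}^2)(a_j)$ in $\C[Y]$.

Let $(0,\bar a_1,\dots,\bar a_9)\in Y$ be a zero of $t$, and let $\nu$ be the valuation at this point. Let $j\le i$ be the first index with $\bar a_j\ne N_0$, or $j=i$ if there is no such index. The function $\varphi_0$ has a simple zero at $t=0$, and $\psi,f_4,f_6$ have simple zeros at $N_0$. So (5) gives
$$\nu(t)=\nu(\psi(a_1))=\dots=\nu(\psi(a_j)).$$
In particular $\bar a_j\in\{N_0,N_1,N_2\}$, where $N_0$ is possible only if $j=i$. In every case $h_{b_j}$ vanishes at $\bar a_j$, while $\psi$ vanishes there to order at most $2$. Hence
$$\nu\bigl(h_{b_j}(a_j)^2\bigr)\ge\nu(\psi(a_j))=\nu(t),$$
which proves the claim. Since $t$ has pole order $2m$ at $P$, we again get $w(b)\in H(P)$. Multiplying by powers of $t$ we conclude that $H_e\subset H(P)$.

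The set $H_e$ omits $g(S)$ even natural numbers. We have $\sum_bw(b)=10rm+m$, and the odd numbers between $0$ and $2m$ have the sum $m^2$. So the number of odd natural numbers omitted by $H_e$ is
$$\sum_{b\in\mathcal B}\Bigl\lfloor\frac{w(b)}{2m}\Bigr\rfloor=\frac{10rm+m-m^2}{2m}=5r-\frac{m-1}2=g(S).$$
As $H(P)$ has at least $2g(S)$ gaps, it follows that $H_e=H(P)$.
\end{proof}

\begin{Remark}
The semigroups of plane branches are symmetric, but Corollary 2.3 does not extend to all symmetric Weierstra\ss\ semigroups. Define $H_e^+$ like $H_e$, with $\sigma(b)=1$ for all $b$. It omits $2g(S)+(m-1)/2$ natural numbers. In the definition of $\tau$ replace $t$ by $t-\lambda$, where $\lambda$ is not a critical value of $t$ on $Y$. All zeros of the $x(a_j)$ have even order, so the new double covering has $m+1$ branch points and genus $2g(S)+(m-1)/2$. The functions $\tau_b$ show that its Weierstra\ss\ semigroup at $P$ is $H_e^+$. This semigroup is symmetric, because
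$$F(H_e^+)=20r-m=2g(H_e^+)-1.$$
If $e>m$, then the $(m+1)/2$ greatest gaps of $H_e^+$ exceed $2F(S)$. Closing them gives a semigroup of genus $2g(S)-1$, which by 3.1 is not a Weierstra\ss\ semigroup.
\end{Remark}

Two questions are left open here. Eisenbud and Schreyer [ES] have shown that $\langle6,9,13,16\rangle$ is not a Weierstra\ss\ semigroup, so ``two'' cannot be replaced by ``four'' in Corollary 2.4. Can it be replaced by ``three'', without the condition $c>\lcm(a,b)$? And are all truncations of a complete intersection semigroup Weierstra\ss\ semigroups?

\end{document}
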